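\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\bin}{Binomial}

\title{Phase transitions of the contact process with \\ sexual reproduction on sparse networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study contact processes in which an empty vertex needs two occupied neighbors to be colonized.
For the quadratic contact process on random graphs, Varghese and Durrett predicted a discontinuous phase transition when the degrees have finite variance, a critical value equal to zero for power laws with exponent below three, and a positive critical value at exponent three.
We prove the first two predictions and disprove the third.
On random regular graphs of large degree, and more generally on strong expanders, we also locate the transition exactly: the time to extinction switches from logarithmic to exponential at the critical value of the infinite limit graph.
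Finally, we show that the transition is discontinuous on every triangle-free regular hyperbolic tiling of degree at least four.
The proofs rely on counting collisions, between individuals in a sparse population and between families of missing individuals in a dense one.
\end{abstract}

\section{Introduction}

A population that reproduces sexually may be unable to grow at low density because its members do not meet.
In a well-mixed habitat, this strong Allee effect has two consequences: small populations die out, and the equilibrium density drops abruptly to zero when the birth rate is lowered past a critical value.
In a structured habitat neither consequence is automatic, since a population can be globally rare and locally dense.
Whether they hold for the contact process with sexual reproduction on a given graph are the first two questions listed by Chatterjee and Durrett \cite{CD13}.

Fontes and Schonmann \cite{FS} proved that the threshold contact process has a discontinuous transition on regular trees of large degree.
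For a discrete-time version, discontinuity was obtained in \cite{CD13} on random regular graphs and trees, and by Nam \cite{Nam} on random graphs whose degrees have moments of all orders.
These last two works show fast extinction from low density and long survival for large birth parameters, but do not identify where long survival begins.
Varghese and Durrett \cite{VD} used mean-field calculations and simulations to predict how the transition of the continuous-time quadratic contact process depends on the degree distribution.
To our knowledge, their predictions for the vertex-centered process, which is the one considered here, have remained open.

Our starting point is an idea from Lanchier's study of a patch model \cite{L}.
There, emigrants cannot reproduce unless two of them land in the same patch, and the dual process is tractable until two of its branches meet.
Both events are called collisions, and the analysis consists in showing that they are rare when there is enough room to disperse.
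On a sparse network collisions do occur, but they can be counted.
With finite variance there are too few to sustain a small population, whereas heavy tails produce more than the mean-field calculation accounts for.
To locate the transition, we apply the same idea to the individuals that are \emph{missing} from a population near equilibrium.

\section{Model description and main results}

The state at time $t$ is the set $\xi_t$ of occupied vertices of a graph.
Writing $k(x,\zeta)$ for the number of edges from $x$ to a set $\zeta$, the generator is
$$ \mathcal L f(\zeta) = \sum_{x \in \zeta} [f(\zeta \setminus \{x\}) - f(\zeta)] + \lambda \sum_{x \notin \zeta} b(k(x,\zeta)) \,[f(\zeta \cup \{x\}) - f(\zeta)], $$
where $b \geq 0$ is nondecreasing and $\theta := \min \{k : b(k) > 0\} \geq 2$.
The quadratic contact process has $b(k)$ proportional to $k(k-1)$, and the threshold contact process has $b(k) = \ind \{k \geq \theta\}$.
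We use the usual construction from Poisson birth and death marks, under which the process is monotone in $\lambda$, in the initial configuration and in the graph.

On an infinite, possibly random, graph of bounded degree with root $o$, let $\rho(\lambda)$ be the limit of $P(o \in \xi_t)$ starting from all vertices occupied, and let $\lambda_c := \inf \{\lambda : \rho(\lambda) > 0\}$.
The function $\rho$ is nondecreasing and is an infimum of continuous functions, so it is right-continuous.

We first consider the configuration model on $n$ vertices.
We assume that the degree of a uniform vertex converges in distribution to $D$, and that its mean converges to $ED \in (0,\infty)$.
The graph then converges locally in probability \cite{H} to the Galton--Watson tree in which the root has $D$ children and the other vertices have $N$ children, where
$$ P(N = k-1) = k \,P(D = k) / ED. $$
Starting from the product measure with density $p$, we set
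$$ \rho_t(\lambda,p) := \liminf_{n \to \infty} E|\xi_t|/n \qquad \hbox{and} \qquad \rho(\lambda,p) := \liminf_{t \to \infty} \rho_t(\lambda,p), $$
and define $\lambda_c$ from $\rho(\lambda,1)$.
For power laws $P(D = k) \propto k^{-\alpha}$, $k \geq k_0$, it is predicted in \cite[Section III and Table I]{VD} that
\begin{enumerate}
\item when $\alpha > 3$, the transition is discontinuous and $\lambda_c > 0$, as on random regular and Erd\H{o}s--R\'enyi graphs,
\item when $2 < \alpha < 3$, the transition is continuous and $\lambda_c = 0$,
\item when $\alpha = 3$, the transition is continuous and $\lambda_c > 0$.
\end{enumerate}

\begin{theor} \label{th:light}
Assume that the second moment of the degrees converges to $ED^2 < \infty$.
There exist $\ep > 0$, depending only on the law of $D$, and $c > 0$, depending only on $\lambda b(2)$, such that:
\begin{enumerate}
\item With probability tending to one, the graph is such that $E|\xi_t| \leq 3 |\xi_0| \,e^{-c \lfloor t \rfloor}$ for all $t$ and all initial configurations with $|\xi_0| \leq \ep n$.
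\item For all $\lambda$ and $p$, either $\rho_t(\lambda,p) \geq \ep$ for all $t$, or $\rho_t(\lambda,p) \to 0$ exponentially fast.
\item The set of pairs $(\lambda,p)$ with $\rho(\lambda,p) > 0$ is closed, and $\lambda_c > 0$.
\end{enumerate}
In addition, $\lambda_c < \infty$ if $\theta = 2$ and $P(\bin(N,x) \geq 2) > x$ for some $x \in (0,1)$.
\end{theor}

Thus, whenever $\lambda_c$ is finite, the critical process survives and the density jumps by at least $\ep$.
This is the first prediction.
The graph is simple with probability bounded away from zero \cite{J}, so the theorem also covers uniform random regular graphs and, after conditioning on the degrees, Erd\H{o}s--R\'enyi graphs.
Unlike in \cite{CD13,Nam}, the Allee threshold $\ep$ does not depend on the birth parameter, and two moments suffice.
The proof also shows that $\rho_t$ is the density of the process on the limit tree.
Hence, on every regular tree, the critical birth rates and densities for extinction coincide with those for exponential extinction, which was left open in \cite{FS} except for large degree and small $\lambda$.
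Heavy tails lead to the opposite behavior.

\begin{theor} \label{th:heavy}
Assume that $\theta = 2$ and $\liminf_{k \to \infty} k \,P(N \geq k) > 1$. Then,
$$ \rho(\lambda,p) > 0 \ \hbox{ for all } \ \lambda, p > 0 \qquad \hbox{and} \qquad \lim_{\lambda \to 0} \rho(\lambda,1) = 0. $$
\end{theor}

The assumption holds when $2 < \alpha < 3$, which gives the second prediction.
When $\alpha = 3$, the limit of $k \,P(N \geq k)$ is $(\sum_{j \geq k_0} j^{-2})^{-1}$, which exceeds one for all $k_0 \geq 2$.
This includes the minimum degree three used in the simulations of \cite{VD}, so the third prediction is false.
Mean-field theory also fails for the basic contact process on power law graphs \cite{CD09}, because a single hub is sustained by its neighbors.
That cannot happen here.
Instead, two hubs colonize their common neighbors, which in turn recolonize the hubs.
We do not treat the distributions with infinite variance that fail the assumption of Theorem \ref{th:heavy}.

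So far, $n$ tends to infinity before $t$, which says little about how long a finite population persists just above $\lambda_c$.
For the basic contact process on random regular graphs, exponentially long survival begins at the critical value of the tree \cite{LS,MV}.
The proofs use the growth of small populations, which by Theorem \ref{th:light} never occurs in our case.
The conclusion nevertheless holds when the graph expands well enough.
For a $d$-regular graph, let $A$ be the adjacency matrix divided by $d$.

\begin{theor} \label{th:sharp}
Fix $d$ and let $b(k) = k(k-1)/(d(d-1))$.
Let $G_n$ be simple $d$-regular graphs on $n \to \infty$ vertices converging locally to a random rooted graph $(G,o)$, and assume that $A$ has norm at most $r := 120^{-8}$ on mean zero functions.
Let $\rho$ and $\lambda_c$ refer to $(G,o)$.
Then $|\lambda_c - 4| \leq 0.05$ and $\rho(\lambda_c) \geq 2/5$.
Moreover, for the process on $G_n$ starting from all vertices occupied,
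\begin{enumerate}
\item if $\lambda < \lambda_c$ then $P(\xi_t = \varnothing) \to 1$ for $t = 200 \log n$,
\item if $\lambda > \lambda_c$ then there is $c > 0$ such that $P(|\xi_t| \geq n/3) \geq 1 - e^{-cn}$ for all $n$ large and $t \leq e^{cn}$.
\end{enumerate}
\end{theor}

On a random $d$-regular graph, the norm in question is at most $2/\sqrt d$ with probability tending to one \cite{F}.
The theorem therefore applies to these graphs for every sufficiently large fixed $d$, with $G$ the regular tree.
We have not optimized $r$, and small degrees remain open.
Some restriction is to be expected, since the discrete-time threshold process dies out in polynomial time on random 3-regular graphs \cite{Nam}.

Our last result concerns transitive graphs, which may have cycles at all scales.
Let $h$ be the infimum, over nonempty finite sets, of the number of edges leaving the set divided by its size.

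\begin{theor} \label{th:transitive}
Let $G$ be an infinite connected unimodular transitive graph of degree $d$ with $h > \max (d - 2\theta, \theta - 1)$.
Then $0 < \lambda_c < \infty$ and $\rho(\lambda_c) > 0$.
\end{theor}

For the regular hyperbolic tiling with degree $d$ and faces with $f$ sides, it is proved in \cite{HJL} that
$$ h^2 = (d-2)^2 - 4(d-2)/(f-2). $$
When $\theta = 2$, the transition is therefore discontinuous on all the regular tilings with $d, f \geq 4$ other than the square lattice, about which our method says nothing.

\section{Proof of Theorem \ref{th:light}}

Each birth uses two edges from the population that collide at the same vertex.
Following \cite{CD13}, we bound the number of collisions through the geometry of small sets.
We then keep track of the set of vertices that the population could ever reach, rather than of the population itself.

\begin{lemma} \label{lem:sparse}
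There exists $\ep > 0$ such that, with probability tending to one, every set of $s \leq 4 \ep n$ vertices spans at most $1.1 \,s$ edges.
\end{lemma}

\begin{proof}
Take a counterexample with $s$ minimal and keep $s + k$ of its edges, where $k = \lfloor s/10 \rfloor + 1$.
By minimality, this subgraph has minimum degree at least two.
Let $n \kappa_n(s)$ be the sum of the $s$ largest squared degrees, and let $C$ denote constants depending only on $D$.

There are at most $(\sum_x \deg(x)^2)^s / s! \leq (Cn/s)^s$ ways to choose $s$ vertices and two half-edges at each.
By the Cauchy--Schwarz inequality, these vertices carry at most $(sn \kappa_n(s))^{1/2}$ half-edges.
Since $k > s/10$, the other $2k$ half-edges can thus be chosen in at most $(Cn \kappa_n(s)/s)^k$ ways.
For $\ep$ small, the chosen half-edges are paired among themselves with probability at most $(Cs/n)^{s+k}$.
As long as $\kappa_n(s) \leq 1$, the expected number of such subgraphs is therefore at most
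$$ (C \kappa_n(s)^{1/10})^s. $$
The squared degrees are uniformly integrable.
Hence this bound tends to zero for fixed $s$, and it is at most $2^{-s}$ for all $s \leq 4 \ep n$ when $\ep$ is small and $n$ is large.
Summing over $s$ gives the lemma.
\end{proof}

Call a set closed if no vertex outside it has two edges to it, and let $[\zeta]$ be the smallest closed set containing $\zeta$.
The process cannot leave a closed set, so $[\xi_t]$ is nonincreasing.

\begin{lemma} \label{lem:closure}
If the graph is as in Lemma \ref{lem:sparse} and $|\xi_0| \leq \ep n$, then $E|[\xi_t]| \leq 3 |\xi_0| \,e^{-c \lfloor t \rfloor}$.
\end{lemma}

\begin{proof}
Build $[\xi_0]$ by adding one vertex at a time, each bringing at least two edges.
If the size reached $3|\xi_0| > 0$, there would be at least $4|\xi_0|$ edges, which is excluded.
Thus $|[\xi_0]| \leq 3|\xi_0|$.

Now consider the graph induced on $B = [\xi_t]$.
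Give each vertex a mass equal to its degree, and let each vertex of degree at least three send $1/5$ along each of its edges.
These vertices, and the vertices of degree two whose edges both lead to them, end up with mass at least $12/5$.
The total mass is at most $(11/5)|B|$, so at least $|B|/12$ vertices are of neither kind.

Such a vertex $x$ either has degree at most one, and we set $H = \{x\}$, or has degree two and an edge to a vertex $y$ of degree at most two, and we set $H = \{x,y\}$.
In both cases $B \setminus H$ is closed, so $x \notin [\xi_{t+1}]$ whenever $H$ is empty at time $t+1$.
The birth rates in $H$ are at most $\lambda b(2)$, so this has conditional probability at least $a := (1 - e^{-1})^2 e^{-2 \lambda b(2)}$.
It follows that $E|[\xi_{t+1}]| \leq (1 - a/12) \,E|[\xi_t]|$.
\end{proof}

\begin{lemma} \label{lem:lln}
For each $t$, the density $|\xi_t|/n$ converges in probability to $\rho_t(\lambda,p)$.
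This limit is the probability that the root of the limit tree is occupied, and it is continuous in $(\lambda,p)$.
\end{lemma}

\begin{proof}
Give vertex $x$ death marks at rate one and birth marks at rate $\lambda b(\deg x)$, each with a uniform label that decides whether the birth is accepted.
In a time interval of length $s$, call a vertex open if it has a mark or has degree larger than $K$.
Since $EN < \infty$, we can choose $K$ and $s$ with
$$ E(N ; N \geq K) + s \,(1 + \lambda b(K)) \,EN < 1, $$
so that the open clusters of the limit tree are almost surely finite.
The other vertices do not change state during the interval.
Iterating over finitely many intervals, the state of the root at time $t$ is determined by an almost surely finite neighborhood and finitely many marks.
The first two claims follow from local convergence in probability.
Continuity follows by using the same marks and labels for all $\lambda$ in a bounded interval and the same uniform variables for all $p$.
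\end{proof}

\begin{proof}[Proof of Theorem \ref{th:light}]
Lemma \ref{lem:closure} gives the first statement.
If $\rho_t < \ep$ for some $t$, then Lemmas \ref{lem:closure} and \ref{lem:lln} give $\rho_{t+s} \leq 3 \ep e^{-c \lfloor s \rfloor}$, which is the second.
The survival set is thus $\bigcap_t \{\rho_t \geq \ep\}$, which is closed.
Looking at the last mark at a vertex, we have, with no assumption on the variance,
\begin{equation} \label{eq:small}
\rho(\lambda,1) \leq E \min (1, \lambda b(D)) \to 0 \quad \hbox{as} \quad \lambda \to 0,
\end{equation}
so $\lambda_c > 0$.
Finally, let $s = \lambda^{-1/2}$, and let $x_j$ be the probability that a nonroot vertex is occupied at time $js$ for the process on its subtree with $p = 1$.
When $\theta = 2$,
$$ x_{j+1} \geq e^{-3s} \,(1 - e^{-\lambda b(2) s}) \,P(\bin(N,x_j) \geq 2). $$
For $x$ as in the statement and $\lambda$ large, induction gives $x_j \geq x$ for all $j$.
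The same bound with $D$ in place of $N$ shows that $\rho_{js}(\lambda,1)$ does not tend to zero, so $\lambda_c < \infty$.
\end{proof}

\section{Proof of Theorem \ref{th:heavy}}

The limit as $\lambda \to 0$ is given by \eqref{eq:small}.
To prove survival, we may assume by monotonicity that each vertex has birth marks at rate $\lambda b(2)$, accepted when two neighbors are occupied.
Given $m$, call a vertex of a rooted tree {\bf fertile} if at least $m$ of its children are occupied.
Two fertile children will occupy their parent for a short while, and collisions with its fertile grandchildren then make it fertile.

\begin{lemma} \label{lem:fertile}
For all $\lambda, \delta > 0$, there exist $S$, $m \geq 2$ and $M$ with the following property.
If at time zero a vertex $w$ has two fertile children, and $M$ other children each having a fertile child, then $w$ is fertile at time $S$ with probability at least $1 - \delta$.
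\end{lemma}

\begin{proof}
Let $v_1, v_2$ be the fertile children, let $u_1, \ldots, u_M$ be the other ones, and let $z_i$ be a fertile child of $u_i$.
Split $[0,S]$ into windows of length three.
A window is successful if $v_1$ and $v_2$ have birth marks in its first third, $w$ has a birth mark in its second third, and none of the three has a death mark in the window.
Choose $S$ so that some window is successful with probability at least $1 - \delta/3$.
Then choose $m$ so that, with probability at least $1 - \delta/3$, both $v_1$ and $v_2$ have two initially occupied children with no death mark in $[0,S]$.
On these events, $w$ is occupied throughout the last third of the first successful window.

Given this window, consider for each $i$ the event that $u_i$, $z_i$ and two initially occupied children of $z_i$ have no death mark in $[0,S]$, that $z_i$ has a birth mark in the first third, and that $u_i$ has a birth mark in the last third.
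This event makes $u_i$ occupied at time $S$.
These $M$ events are conditionally independent, with probability bounded below in terms of $\lambda b(2)$ and $S$.
For $M$ large, at least $m$ of them occur with probability at least $1 - \delta/3$.
\end{proof}

For a vertex $v$ of the limit tree, let $F_j(v)$ be the event that $v$ is fertile at time $jS$ for the process restricted to $v$ and its first $2j+1$ generations of descendants.
Let $x_j$ be its probability when $v$ is not the root.
Fix $a > 1$ with $P(N \geq k) \geq a/k$ for all $k$ large, and apply Lemma \ref{lem:fertile} with $\delta$ such that $(1-\delta)^2 e^{-\delta} a > 1$.

\begin{lemma} \label{lem:recursion}
There exists $x > 0$ such that $x_j \geq x$ for all $j$.
\end{lemma}

\begin{proof}
We have $x_0 > 0$. Assume that $x_j \geq x$, and condition on $w$ having $k$ children.
Their subtrees are independent, so two of the children satisfy $F_j$ with probability at least
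$$ g(k) := P(\bin(k,x) \geq 2). $$
Likewise, the number of children having a child that satisfies $F_j$ dominates $\bin(k,y)$, where $y := 1 - E(1-x)^N$.
Since $EN = \infty$, we have $y/x \to \infty$ as $x \to 0$.
Hence, uniformly in $k \geq \delta/x$, the probability that this number is less than $M+2$ tends to zero, while $g(k)$ stays bounded away from zero.
By monotonicity, the Markov property and Lemma \ref{lem:fertile}, for $x$ small,
$$ x_{j+1} \geq (1-\delta)^2 \,E(g(N) ; N \geq \delta/x). $$
Using $g(k) - g(k-1) = (k-1) \,x^2 (1-x)^{k-2}$, we bound the expectation from below by
$$ \sum_{k \geq \delta/x} \frac{a}{k} \,(k-1) \,x^2 (1-x)^{k-2} = (1 + o(1)) \,a e^{-\delta} x \quad \hbox{as} \quad x \to 0. $$
Thus $x_{j+1} \geq x$ for every sufficiently small $x \leq x_0$, where the smallness does not depend on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:heavy}]
For every $j \geq 1$, the root satisfies $F_j$ with probability at least
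$$ (1-\delta) \,x^2 y^M P(D \geq M+2) > 0. $$
A vertex that is fertile at time $jS$ is occupied throughout $[jS + 1, (j+1)S + 1]$ with probability bounded below independently of $j$.
For each $j$, these events involve the process restricted to a ball of fixed radius.
Local convergence and monotonicity in the graph then bound $\rho_t(\lambda,p)$ away from zero, uniformly in $t \geq S+1$.
\end{proof}

\section{Proof of Theorem \ref{th:sharp}}

The main task is to show that, for almost every $\lambda$ just above $\lambda_c$, the population recovers from the removal of \emph{any} small fraction of its members.
There are four steps.

\medskip \noindent {\bf Step 1} -- The density nearly follows the mean-field equation. This gives the jump and the subcritical statement, but it cannot identify $\lambda_c$ exactly.

\smallskip \noindent {\bf Step 2} -- Where $\rho$ is differentiable, preventing one typical birth has a finite expected effect.

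\smallskip \noindent {\bf Step 3} -- After an arbitrary removal, the missing individuals disperse and found families at typical births. Collisions between these families are rare.

\smallskip \noindent {\bf Step 4} -- The population therefore recovers, and this can be repeated exponentially many times.

\medskip
Throughout, $\lambda \leq 5$.
For each $x$ and each ordered pair $(y,z)$ of distinct neighbors of $x$, birth marks at $x$ with parents $y,z$ occur at rate $\lambda/(d(d-1))$.
A given neighbor is thus a parent of $x$ at rate at most $10/d$.
We write $\xi^{\zeta}_t$ for the process starting from $\zeta$, so that
\begin{equation} \label{eq:growth}
E|\xi_t^{\zeta} \setminus \xi_t^{\zeta'}| \leq e^{10t} \,|\zeta \setminus \zeta'| \quad \hbox{for} \quad \zeta' \subset \zeta.
\end{equation}
The expected number of chains of $\ell$ successive births leading to or from a given vertex within time $t$ is at most $(10t)^{\ell}/\ell!$.
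Over bounded times, the influence of distant vertices is therefore uniformly small.
Call $f(x,\zeta)$ {\bf quasilocal} if it is a uniform limit of functions of the graph and the configuration in a ball of fixed radius around $x$.

\begin{lemma} \label{lem:concentration}
Fix $T, \gamma > 0$ and a quasilocal function $f$, and let $\bar f(\zeta) := n^{-1} \sum_x f(x,\zeta)$.
There is $c > 0$ such that, for all $\zeta$ and $t \leq T$,
$$ P(|\bar f(\xi^{\zeta}_t) - E \bar f(\xi^{\zeta}_t)| > \gamma) \leq 2 e^{-cn}. $$
Starting from all vertices occupied, $E \bar f(\xi_t)$ converges to the value of $Ef(o,\xi_t)$ on $G$, uniformly in $t \leq T$.
\end{lemma}

\begin{proof}
We may assume that $f$ is local, so that $n \bar f$ changes by a bounded amount when one vertex flips.
By \eqref{eq:growth}, the martingale $s \mapsto E(n \bar f(\xi_t) \mid \xi_s)$ has bounded jumps, and these occur at rate at most $5n$.
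Bernstein's inequality for martingales gives the first claim.
The second follows from local convergence and the bound on chains.
\end{proof}

\begin{lemma} \label{lem:drift}
We have $|\lambda_c - 4| \leq 0.05$ and $\rho(\lambda_c) \geq 2/5$, and statement 1 of Theorem \ref{th:sharp} holds.
\end{lemma}

\begin{proof}
Computing the trace of $A^2$ and letting $n \to \infty$ gives $1/d \leq r^2$.
Identify $\zeta$ with its indicator function, let $u = |\zeta|/n$, and write $a = A\zeta = u + w$.
Then $b(k(x,\zeta))$ is the value at $x$ of $a^2 - a(1-a)/(d-1)$.
For the normalized inner product,
$$ |\langle 1 - \zeta, w \rangle| \leq r u (1-u) \qquad \hbox{and} \qquad \langle w, w \rangle \leq r^2 u. $$
Expanding $\langle 1 - \zeta, a^2 \rangle$ and using $r/2 + 3r^2 \leq r$, we obtain
\begin{equation} \label{eq:drift}
|\mathcal L u - u \,(\lambda u (1-u) - 1)| \leq 5 r u.
\end{equation}
By Lemma \ref{lem:concentration}, the time derivative of the density on $G$ obeys the same bound.
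In particular, if $\rho = \rho(\lambda) > 0$ then $\lambda \rho (1-\rho) \geq 1 - 5r$.
This forces $\lambda > 3.95$, and $\rho \geq 2/5$ when $\lambda \leq 4.1$.
When $\lambda = 4.05$, the derivative is positive near density $1/2$, so $\rho \geq 1/2$.
Right-continuity now gives $\rho(\lambda_c) \geq 2/5$.

If $\lambda < \lambda_c$ and $\gamma > 0$, the density on $G_n$ is below $\gamma$ at some fixed time with probability tending to one.
By \eqref{eq:drift}, we have $\mathcal L u \leq -u/100$ while $u \leq 2/5$.
The density therefore returns to $2/5$ with probability at most $5\gamma/2$, and stays in $(0,2/5)$ for a further time $s$ with probability at most $n e^{-s/100}$.
Taking $s = 150 \log n$ and $\gamma \to 0$ completes the proof.
\end{proof}

A monotone function is differentiable almost everywhere.
By monotonicity, it thus suffices to prove statement 2 for a value $\lambda \in (\lambda_c,5)$ at which $\rho'(\lambda)$ exists and is finite, which we fix from now on.
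Given $T$, define the bounded quasilocal function
$$ v(x,\zeta) := \ind \{x \notin \zeta, \ k(x,\zeta) \geq 2\} \ E \int_0^T |\xi_t^{\zeta \cup \{x\}} \setminus \xi_t^{\zeta}| \,dt. $$

\begin{lemma} \label{lem:response}
If $\zeta$ follows the upper invariant measure on $G$, then $Ev(o,\zeta) \leq d^2 \rho'(\lambda)$ for all $T$.
\end{lemma}

\begin{proof}
Let $g(\mu)$ be the probability that $o$ is occupied at time $T$ for the process with parameter $\mu$ starting from $\zeta$.
Then $g(\mu) \geq \rho(\mu)$ for $\mu < \lambda$, with equality at $\lambda$, so $g'(\lambda) \leq \rho'(\lambda)$.
Differentiating the semigroup, which the bound on chains justifies, and using stationarity,
$$ g'(\lambda) = E \sum_{x \notin \zeta} b(k(x,\zeta)) \int_0^T \ind \{o \in \xi_t^{\zeta \cup \{x\}} \setminus \xi_t^{\zeta}\} \,dt. $$
A local limit of finite graphs is unimodular, so the mass transport principle allows us to exchange $o$ and $x$.
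The lemma follows since $b(k) \geq d^{-2}$ for $k \geq 2$.
\end{proof}

Set $\chi := 1 + d^2 \rho'(\lambda)$, which does not depend on $T$.
Turning to the third step, consider two processes $\xi_t \subset U_t$ on $G_n$ with deterministic initial states, driven by the same marks.
The vertices of $U_t \setminus \xi_t$ are called {\bf defects}.
Each defect is either {\bf free} or a member of a {\bf family}, and initially all are free.
Two distinct defects are {\bf unrelated} unless they belong to the same family. Let
$$ \begin{array}{rcl}
\psi_t(x) & := & P(x \hbox{ is a free defect at time } t \mid U_s, s \leq t), \vspace*{3pt} \\
q_t(x,y) & := & P(x \hbox{ and } y \hbox{ are unrelated defects at time } t \mid U_s, s \leq t) \quad \hbox{for} \ x \neq y.
\end{array} $$
We also set $q_t(x,x) := \psi_t(x)$, and write $\bar \psi_t$ for the spatial average of $\psi_t$.

Defects disappear at death marks and at births in $\xi$.
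The only other relevant marks are the birth marks at a vertex $x \notin \xi_{t-}$ whose parents are both in $U_{t-}$ and include a defect.
Let $w$ be the first parent that is a defect. We use the following rules.
\begin{enumerate}
\item If $x \notin U_{t-}$ and $w$ is in a family, then the new defect $x$ joins this family.
\item If $x \notin U_{t-}$ and $w$ is free, then $x$ founds a new family when $A\psi_{t-}(x) \leq 2 \bar \psi_{t-}$, and is free otherwise.
\item If $x$ is already a defect and is unrelated to $w$, then a {\bf collision} occurs and $x$ becomes free. If $x$ and $w$ are in the same family, nothing changes.
\end{enumerate}
These rules define $\psi$ and the families by induction over the jumps of $U$.
Given the path of $U$, the parents at each of its births are a uniform ordered pair of occupied neighbors, and the birth marks involving three occupied vertices remain independent Poisson processes.
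In particular, the future of $U$ gives no further information about the current defects.

Let $m_t := E|U_t \setminus \xi_t|/n$ and
$$ \Psi(t) := \frac{1}{n} \,E \sum_x \psi_t(x)^{3/2}, \qquad Q_j(t) := \frac{1}{n} \,E \sum_{x \neq y} A^j(x,y) \,q_t(x,y)^{3/2}. $$
Below, $o(1)$ refers to $n \to \infty$ with the other parameters fixed, uniformly in the initial states and in times at most $T$.

\begin{lemma} \label{lem:families}
Assume that $\int_0^T P(\bar v(U_t) > \chi) \,dt \leq 1/n$. Then, for all $\tau \leq T$,
$$ \int_0^{\tau} m_t \,dt \leq (1 + 20 \chi) \int_0^{\tau} \Psi(t)^{2/3} \,dt + o(1). $$
\end{lemma}

\begin{proof}
Consider a family founded at $(x,s)$, and let $U'$ be the process starting from $U_s \setminus \{x\}$ at time $s$.
Every birth mark with both parents in $U$ that adds a vertex to the family, or that hits a member and leaves it in the family, has a parent in the family.
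By induction over the marks, the family is contained in $U_t \setminus U'_t$ for all $t \geq s$.
By the strong Markov property, its size integrated over $[s,\tau]$ has conditional expectation at most $v(x,U_{s-})$.

Given the past of $U$, rule 2 founds families at $x$ at rate at most
$$ 10 \,A\psi_s(x) \,\ind \{A\psi_s(x) \leq 2 \bar \psi_s\} \leq 20 \,\bar \psi_s. $$
Adding the contributions of the free defects and of the families,
$$ \int_0^{\tau} m_t \,dt \leq \int_0^{\tau} E \big[ \bar \psi_s \,(1 + 20 \,\bar v(U_s)) \big] \,ds. $$
We conclude using the assumption, the boundedness of $v$, and $E \bar \psi_s \leq \Psi(s)^{2/3}$.
\end{proof}

The next lemma is the collision estimate.
Unrelated defects at distance $j$ arise from unrelated defects at distance $j+1$, and at large distances the spectral bound makes them nearly independent.

\begin{lemma} \label{lem:collision}
Fix an integer $R \geq 1$, and let $L := 120^{R+1}$ and $Y := \Psi + \sum_{j=1}^R 120^j Q_j$.
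For $n$ large and almost every $t \leq T$,
$$ Y'(t) \leq -Y(t)/4 + L \,m_t \,(m_t + L^{-8}) + o(1). $$
\end{lemma}

\begin{proof}
Write $Aq(x,y) := \sum_w A(x,w) \,q(w,y)$. The functions $\psi$ and $q$ evolve in three ways.

\smallskip \noindent {\bf Deaths} -- At rate one, $\psi(x)$ and $q(x,\cdot)$ are set to zero.

\smallskip \noindent {\bf Births} -- A vertex $x \notin U$ with $k$ occupied neighbors is born at rate at most $5 (k/d)^2$, and each of these neighbors is a parent with probability $2/k$.
For $x$ to become unrelated to $y$, the parent $w$ must either be unrelated to $y$, or be equal to $y$ and free.
The new values of $\psi(x)$ and of $q(x,y)$, $y \neq x$, are therefore at most
$$ (2d/k) \,A\psi(x) \,\ind \{A\psi(x) > 2 \bar \psi\} \qquad \hbox{and} \qquad (2d/k) \,Aq(x,y). $$
Note that $5 (k/d)^2 (2d/k)^{3/2} \leq 15$.

\smallskip \noindent {\bf Collisions} -- Between the jumps of $U$, only collisions can increase $\psi$ or $q$.
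If a collision at $x$ separates $x$ from a relative $y$, then the parent $w$ is unrelated to $y$. Hence,
$$ \psi'(x) \leq 10 \,Aq(x,x) \qquad \hbox{and} \qquad q'(x,y) \leq 10 \,Aq(x,y) + 10 \,Aq(y,x). $$
To differentiate the powers, we use $15 \,s^{1/2} z \leq s^{3/2}/4 + 45 \,z^{3/2}$ for $s,z \geq 0$.

\smallskip
The map $\psi \mapsto A\psi - \bar \psi$ has norm at most $2$ on $\ell^1$ and at most $r$ on $\ell^2$.
By the Riesz--Thorin theorem, it has norm at most $2^{1/3} r^{2/3}$ on $\ell^{3/2}$, so
$$ \sum_x (A\psi(x))^{3/2} \,\ind \{A\psi(x) > 2 \bar \psi\} \leq \sum_x (2 \,|A\psi(x) - \bar \psi|)^{3/2} \leq 4r \sum_x \psi(x)^{3/2}. $$
Also, $(Aq)^{3/2} \leq A(q^{3/2})$ by Jensen's inequality, and $A^{j+1}(y,y) \leq r^{j+1} + 1/n$.
Adding the three contributions, for both coordinates in the case of $q$, we get
$$ \begin{array}{rcl}
\Psi' & \leq & (-1 + 60 r + 1/4) \,\Psi + 45 \,Q_1 \ \leq \ -\Psi/2 + 45 \,Q_1, \vspace*{4pt} \\
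Q_j' & \leq & -(3/2) \,Q_j + 120 \,\big( Q_{j+1} + (r^{j+1} + 1/n) \,\Psi \big).
\end{array} $$
Since $\sum_{j=1}^R 120^{j+1} (r^{j+1} + 1/n) \leq 1/4$ for $n$ large, it follows that $Y' \leq -Y/4 + L \,Q_{R+1}$.

Finally, $Eq_t(x,y)^{3/2}$ is at most the probability that $x$ and $y$ are both defects.
Writing $u_t$ for the density of defects, the spectral bound gives
\begin{equation} \label{eq:spectral}
Q_j(t) \leq E u_t^2 + r^j m_t.
\end{equation}
We have $r^{R+1} = L^{-8}$, and $Eu_t^2 = m_t^2 + o(1)$ by Lemma \ref{lem:concentration} applied to $|U_t|$ and $|\xi_t|$.
\end{proof}

\begin{lemma} \label{lem:recovery}
Let $R$ be large depending on $\chi$, and set $\delta := L^{-12}$ and $T := L^5$.
If $n$ is large, $m_0 \leq \delta$ and the assumption of Lemma \ref{lem:families} holds, then $m_t \leq 1/100$ for all $t \leq T$, and $m_t \leq \delta/8$ for some $t \in \{1, \ldots, T\}$.
\end{lemma}

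\begin{proof}
Let $C := 1 + 20 \chi$ and $I(\tau) := \int_0^{\tau} m_t \,dt$, and write Lemma \ref{lem:collision} as $Y' \leq -Y/4 + f$.
By \eqref{eq:spectral}, we have $Y(0) \leq 2\delta$, so
$$ \Psi(t) \leq 2 \delta e^{-t/4} + \int_0^t e^{-(t-s)/4} f(s) \,ds. $$
Lemma \ref{lem:families}, the subadditivity of $z \mapsto z^{2/3}$ and H\"older's inequality give
\begin{equation} \label{eq:bootstrap}
I(\tau) \leq 10 \,C L^{-8} + C \,T^{1/3} \bigg(4 \int_0^{\tau} f(s) \,ds \bigg)^{2/3} + o(1).
\end{equation}
In addition, \eqref{eq:growth} implies that $m_t \leq e^{10} (\delta + I(\tau))$ for $t \leq \tau$.

Suppose that $I(\tau) = 11 \,C L^{-8}$ for some $\tau \leq T$.
With implicit constants depending only on $\chi$, we then have $m_t = O(L^{-8})$ on $[0,\tau]$, and so $\int_0^{\tau} f = O(L^{-15})$ for $n$ large.
The second term in \eqref{eq:bootstrap} is thus $O(L^{-25/3})$, a contradiction for $L$ large.
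By continuity, $I(T) < 11 \,C L^{-8}$, which gives the first claim.
Moreover, there is an integer $t \in [1,T]$ with $\int_{t-1}^t m_s \,ds \leq 11 \,C L^{-13}$.
By \eqref{eq:growth}, we get $m_t \leq 11 \,e^{10} C L^{-13} \leq \delta/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
It remains to prove statement 2.
Fix $\delta$ and $T$ as in Lemma \ref{lem:recovery}, and write $\rho = \rho(\lambda) \geq 2/5$.
Call $\zeta$ typical if the process $U$ starting from $\zeta$ satisfies the assumption of Lemma \ref{lem:families} and
$$ \big| E|U_t|/n - \rho \big| \leq \delta/8 \quad \hbox{for} \quad t = 0, 1, \ldots, T. $$
The process on $G$ converges to its upper invariant measure.
We can thus fix an integer $T_0$ after which its density is within $\delta/16$ of $\rho$ and $Ev(o,\xi_t) \leq \chi - 1/2$, by Lemma \ref{lem:response}.

For each integer $i \geq T_0$, let $\zeta_i \supset \xi_i$ be the state at time $i$ of the process on $G_n$ restarted from all vertices occupied at time $i - T_0$.
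Lemma \ref{lem:concentration} at the times in $[T_0,T_0+T]$ and Markov's inequality show that $\zeta_i$ is typical with probability at least $1 - e^{-c'n}$, for some $c' > 0$.

Call time $i$ good if $\zeta_i$ is typical and $|\xi_i| \geq (\rho - \delta/2) n$.
Since $\xi_{T_0} = \zeta_{T_0}$, time $T_0$ is good whenever $\zeta_{T_0}$ is typical.
At a good time, $|\zeta_i \setminus \xi_i| \leq \delta n$, so Lemma \ref{lem:recovery} applies conditionally on the past.
The conditional mean of $|\xi_{i+t}|/n$ is then at least $0.38$ for all $t \in \{1, \ldots, T\}$, and at least $\rho - \delta/4$ for one such $t$ determined by the past.
By Lemma \ref{lem:concentration}, except on an event of exponentially small probability, the density is at least $1/3$ at all these times and one of them is good.

A union bound over $i \leq e^{cn} + 1$, with $c$ small, proves the statement at time $\lceil e^{cn} \rceil$.
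It holds at all earlier times because the law of $\xi_t$ is stochastically nonincreasing.
\end{proof}

\section{Proof of Theorem \ref{th:transitive}}

We count collisions as in Lemma \ref{lem:closure}.
A similar edge count was used for bootstrap percolation from product measures in \cite{BPP}.
To apply it to the upper invariant measure, we replace Lemma \ref{lem:sparse} with an inequality of Cs\'oka, Harangi and Vir\'ag \cite[Theorem 2]{CHV}.
Call a finite-valued random field $X$ on $G$ a factor if it is a measurable, automorphism-equivariant function of independent identically distributed vertex labels.
On a unimodular transitive graph, every factor satisfies
\begin{equation} \label{eq:entropy}
\sum_{y \sim o} H(X_o,X_y) \geq (d + h) \,H(X_o),
\end{equation}
where $H$ denotes Shannon entropy.

\begin{lemma} \label{lem:entropy}
For all $\gamma > 0$, there is $\ep \in (0,1)$ such that every random set $B$ that is a factor with density $u \in (0,\ep]$ satisfies $E(k(o,B) \mid o \in B) \leq d - h + \gamma$.
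\end{lemma}

\begin{proof}
Let $X = \ind_B$ and $p_y = P(o,y \in B)$. Since $s \log (u/s) \leq u$ for $0 \leq s \leq u$,
$$ H(X_o,X_y) \leq (2u - p_y) \log (1/u) + O(u), $$
whereas $H(X_o) \geq u \log (1/u)$.
By \eqref{eq:entropy}, $\sum_{y \sim o} p_y / u \leq d - h + O(1/\log (1/u))$.
\end{proof}

Fix $\gamma$ such that $d - h + \gamma < 2\theta$ and $h - \gamma > \theta - 1$, and let $\ep$ be given by the lemma.

\begin{lemma} \label{lem:gap}
There is $\ep' > 0$ such that $\rho(\lambda) \notin (0,\ep')$ for all $\lambda$.
\end{lemma}

\begin{proof}
Let $(\xi_t)$ be the stationary process obtained by starting from all vertices occupied at a time tending to $-\infty$.
Each $\xi_t$ is a factor of the marks.
Let $B_0 = \xi_0$, obtain $B_{j+1}$ by adding to $B_j$ the vertices with at least $\theta$ neighbors in it, and write $[\xi_0] = \bigcup_j B_j$.
The set $[\xi_t]$ is nonincreasing in $t$ and stationary, hence almost surely constant.
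It is thus determined by the marks in the arbitrarily remote past.
If $\rho > 0$, the zero-one law shows that it contains every vertex.

The densities $u_j$ of $B_j$ then increase to one, with $u_{j+1} \leq (d+1) u_j$.
Either $\rho \geq \ep/(d+1)$, or some $u_j$ lies in $[\ep/(d+1), \ep]$.
In the second case, each vertex of $B_j \setminus B_0$ has $\theta$ neighbors that were included strictly earlier, so mass transport and Lemma \ref{lem:entropy} give
$$ 2 \theta \,(u_j - \rho) \leq E(k(o,B_j) ; o \in B_j) \leq (d - h + \gamma) \,u_j. $$
In both cases, $\rho \geq \ep' := (1 - (d - h + \gamma)/(2\theta)) \,\ep/(d+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:transitive}]
Since $\rho(\lambda) \leq \lambda b(d)$, Lemma \ref{lem:gap} gives $\lambda_c > 0$.
Next, start from all vertices occupied and let $w_t$ be the density of empty vertices.
As long as $0 < w_t \leq \ep$, Lemma \ref{lem:entropy} applied to the empty vertices shows that an empty vertex has on average at least $h - \gamma$ occupied neighbors.
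It therefore has at least $\theta$ of them with conditional probability at least $a := (h - \gamma - \theta + 1)/d > 0$, so
$$ w_t' \leq 1 - \lambda b(\theta) \,a \,w_t. $$
For $\lambda$ large, $w_t$ never reaches $\ep$, and $\lambda_c < \infty$.
Finally, Lemma \ref{lem:gap} and right-continuity give $\rho(\lambda_c) \geq \ep'$.
\end{proof}

\end{document}
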